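\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wwords}[1]{\qquad\text{#1}\qquad}

\title{A Short Proof of Mean-Square Accuracy\\
for Time-Delay Nudging with Unbounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Celik and Olson on time-delay
nudging of the two-dimensional incompressible Navier--Stokes equations
with Gaussian observational noise and removal of outliers. The proof
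consists of one deterministic estimate between consecutive observation
times and the remark that discarding an outlier never increases the
observational error. It bounds the long-time expected square error by a
constant times the variance, with no logarithmic correction, and applies
to any noise with bounded second moments.
\end{abstract}

\noindent{\bf Keywords:} Discrete data assimilation, nudging,
Navier--Stokes equations.

\smallskip
\noindent{\bf AMS subject classifications:} 35Q30, 37C50, 76B75, 93C20.

\section{Introduction}\label{intro}

Data assimilation uses the equations governing a system to recover its
state from measurements that are too coarse and too noisy to determine
that state on their own. In the nudging approach of Azouani, Olson and
Titi~\cite{Azouani2014} the measurements enter the equations through a
feedback term. Foias, Mondaini and Titi~\cite{Foias2016} treated
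measurements at discrete times by holding the feedback constant from one
observation to the next, and showed that bounded noise produces a
proportionally bounded error. Celik and Olson~\cite{Celik2023} then
reached Gaussian noise by discarding observations too large to have come
from the global attractor. They proved that for small variance $\sigma^2$
the long-time expected square error in $H^1$ is at most of order
$\sigma^2\log(1/\sigma^2)$. In this paper we give a simpler proof of their
theorem, for the same algorithm, which also removes the logarithm.

The proof in \cite{Celik2023}, the only one known to us, has two stages.
The first is a pathwise bound for noise of size at most $\alpha$. There the
delay is controlled by a time integral of the squared $H^2$ norm of the
error, with a weight depending on the solution, and a continuity argument
shows that viscosity absorbs this integral. The second stage estimates the
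probability that a long run of observational errors stays below $\alpha$.
It uses independence and the concentration inequality of Laurent and
Massart~\cite{Laurent2000}, and ends by tuning $\alpha$ to $\sigma$.

We shorten the first stage and dispense with the second. For the delay we
use an $L^2$ energy estimate on the increment of the error. Its cubic term
reduces to a quadratic one whose coefficient is the error at the last
observation time, so neither an $H^2$ integral nor a continuity argument is
needed. The outcome is that the square error is at most a convex
combination of its value at the last observation time and a multiple of the
square of the observational error. We then note that removing an outlier can
only decrease the observational error. The theorem follows upon taking
expectations.

Several of the ideas involved have earlier sources. Splitting the feedback
into damping, interpolation error, delay and noise follows
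\cite{Foias2016} and \cite{Celik2023}. Closing an estimate by comparing a
supremum with a fraction of itself is familiar from delay equations, see
Halanay~\cite{Halanay1966}. Karafyllis, Ahmed-Ali and
Giri~\cite{Karafyllis2019} use such a small-gain argument for sampled-data
observers of one-dimensional parabolic equations with globally Lipschitz
nonlinearity. Closest to our treatment of the noise is the work of
Sanz-Alonso and Stuart~\cite{Sanz2015} on a different algorithm, a filter
of 3DVAR type whose state is projected onto a ball at each step. They obtain
a mean-square error of order $\sigma^2$ for noise of finite variance from
the fact that the projection does not increase the error, together with a
one-step recursion in the manner of Tarn and Rasis~\cite{Tarn1976}. For
almost-sure bounds in discrete data assimilation with unbounded noise see
Olja\v{c}a, Br\"ocker and Kuna~\cite{Oljaca2018}. We use no result from
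any of these works, only the standard Navier--Stokes theory recalled below.

Section~\ref{preliminaries} describes the algorithm and states our result as
Theorem~\ref{main}. Section~\ref{paths} contains the deterministic estimate
and Section~\ref{expectation} completes the proof. Section~\ref{compare},
on which the proof does not depend, compares our conditions with those of
\cite{Celik2023} and shows that the order $\sigma^2$ cannot be improved.

\section{Preliminaries}\label{preliminaries}

Our notation is that of \cite{Celik2023}. Let $H$ and $V$ be the spaces of
divergence-free, mean-zero periodic vector fields on $\T=[0,2\pi]^2$ of
class $L^2$ and $H^1$ respectively. Write $(u,v)$ and $|u|$ for the inner
product and norm of $H$, and $\|u\|=\|\nabla u\|_{L^2}$ for the norm of $V$.
With $P_H$ the orthogonal projection onto $H$, set $Au=-P_H\Delta u$ on
$\cD(A)=V\cap H^2$ and $B(u,v)=P_H(u\cdot\nabla v)$. The first eigenvalue
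of $A$ on this torus is $1$, so the Poincar\'e inequality reads
$|u|\le\|u\|$.

For viscosity $\nu>0$ and a time-independent force $f\in H$, the
Navier--Stokes equations are
\begin{equation}\label{nse}
  \frac{dU}{dt}+\nu AU+B(U,U)=f.
\end{equation}
We take the following facts, along with the identities \eqref{orth} below,
from Constantin and Foias~\cite{Constantin1988},
Robinson~\cite{Robinson2001} and Temam~\cite{Temam1983}.

\begin{theorem}\label{standard}
For every initial value in $V$, equation \eqref{nse} has a unique solution
such that on each compact time interval $I$
\[
  U\in C(I;V)\cap L^2\big(I;\cD(A)\big)\wwords{and} dU/dt\in L^2(I;H).
\]
This solution depends continuously in $V$ on the initial value and on
$f\in H$. Moreover, \eqref{nse} has a global attractor $\cA$, and there are
positive constants depending only on $\nu$ and $f$ such that
$|U|\le\rho_H$, $\|U\|\le\rho_V$ and $|AU|\le\rho_A$ for all $U\in\cA$.
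\end{theorem}

Three properties of the nonlinear term are needed. First, in the
two-dimensional periodic setting
\begin{equation}\label{orth}
  \big(B(v,v),v\big)=\big(B(v,v),Av\big)=0\wwords{for}v\in\cD(A).
\end{equation}
Second, H\"older's inequality and the embedding $H^1\subset L^4$ give an
absolute constant $c$ with
\begin{equation}\label{trilinear}
  \big|\big(B(u,v),z\big)\big|\le c\|u\|\|v\|\|z\|\wwords{for}u,v,z\in V.
\end{equation}
Third, there is $L>0$ such that
\begin{equation}\label{linearized}
  \big|\big(B(v,U)+B(U,v),Av\big)\big|\le L\|v\||Av|
  \wwords{for}v\in\cD(A),\ U\in\cA.
\end{equation}
Indeed, the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ show that
\[
  |B(v,U)|+|B(U,v)|
  \le\|v\|_{L^4}\|\nabla U\|_{L^4}+\|U\|_{L^\infty}\|v\|
  \le C\rho_A\|v\|.
\]
Any $L$ for which \eqref{linearized} holds may be used in what follows,
including the value obtained in \cite{Celik2023} from the logarithmic
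inequality of Titi~\cite{Titi1987}.

\begin{definition}
A \emph{type-I interpolant observable} with resolution $h$ and constant
$c_1>0$ is a linear map $J_h\colon V\to H$ satisfying
\begin{equation}\label{typeone}
  |\Phi-J_h\Phi|^2\le c_1h^2\|\Phi\|^2\wwords{for}\Phi\in V.
\end{equation}
\end{definition}

From now on $U$ is a solution of \eqref{nse} lying on $\cA$, observed at
the times $t_n=t_0+n\delta$. The observations are
\[
  \widetilde J_hU(t_n)=J_hU(t_n)+\eta_n,
\]
where the errors $\eta_n$ are $H$-valued random variables. Fix a number
$M\ge\rho_H+c_1^{1/2}h\rho_V$, so that by \eqref{typeone}
\begin{equation}\label{signal}
  |J_hU(t_n)|\le M\wwords{for all}n.
\end{equation}
The choice $M=\rho_H+2\pi c_1^{1/2}\rho_V$ of \cite{Celik2023} serves for
every $h\le2\pi$. Outliers are removed by setting
\[
  \widetilde J_h^oU(t_n)=
  \begin{cases}
    \widetilde J_hU(t_n)&\text{if }|\widetilde J_hU(t_n)|\le2M,\\
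    0&\text{otherwise,}
  \end{cases}
\]
and the error that remains is denoted
$\eta_n^o=\widetilde J_h^oU(t_n)-J_hU(t_n)$.

\begin{definition}
The \emph{modified nudging method} with relaxation parameter $\mu>0$
produces the continuous function $u$ with $u(t_0)=0$ and
\begin{equation}\label{nudging}
  \frac{du}{dt}+\nu Au+B(u,u)
  =f+\mu\big(\widetilde J_h^oU(t_n)-J_hu(t_n)\big)
  \wwords{for}t\in[t_n,t_{n+1}).
\end{equation}
\end{definition}

On each interval \eqref{nudging} is an instance of \eqref{nse} with a
constant force in $H$. Applying Theorem~\ref{standard} one interval at a time
shows that $u$ exists, is unique, has the regularity stated there and
depends measurably on the noise. The result we wish to reprove is Theorem~2.6
of \cite{Celik2023}.

\begin{theorem}[Celik and Olson]\label{celik}
Let the $\eta_n$ be independent copies of
$\sum_{i=1}^{2N}\sigma_iY_i\psi_i$, where the $Y_i$ are independent standard
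normal variables, the $\psi_i$ are unit vectors in $H$ and
$\sum_i\sigma_i^2=\sigma^2$. For suitable $\mu$ and small enough $h$ and
$\delta$, there is a constant $C$ independent of $\sigma$ such that
\[
  \limsup_{t\to\infty}\E\big[\|U-u\|^2\big]\le C\sigma^2\ell(\sigma)
\]
for all small $\sigma$, where $\ell(\sigma)\sim\log(1/\sigma^2)$ as
$\sigma\to0$.
\end{theorem}

To state our version, introduce the constants
\begin{equation}\label{constants}
  \kappa=\Big(\frac{\nu}{\mu}\Big)^{1/2},\qquad
  C_0=\frac{64\mu}{\nu},\qquad
  R=\max\big\{\rho_V,\,3MC_0^{1/2}\big\},\qquad
  \Lambda=2\nu+5cR.
\end{equation}

\begin{theorem}\label{main}
Suppose $\mu$, $h$ and $\delta$ satisfy
\begin{equation}\label{conditions}
  \mu\nu\ge L^2,\qquad
  c_1^{1/2}h\le\frac{\kappa}{2}\wwords{and}
  \delta\Lambda+\mu^2\delta^2(1+\kappa)^2\le\frac{\kappa^2}{64}.
\end{equation}
If $\E\big[|\eta_n|^2\big]\le\sigma^2$ for all $n$, then the modified nudging
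method satisfies
\begin{equation}\label{mainbound}
  \E\big[\|U(t)-u(t)\|^2\big]\le\theta^n\rho_V^2+C_0\sigma^2
  \wwords{for}t\in[t_n,t_{n+1}],
\end{equation}
where $\theta=(3+e^{-\mu\delta})/4<1$. In particular,
\[
  \limsup_{t\to\infty}\E\big[\|U-u\|^2\big]\le C_0\sigma^2.
\]
\end{theorem}

The conditions \eqref{conditions} do not involve the noise, and for any
$\mu\ge L^2/\nu$ they hold for all small enough $h$ and $\delta$. Since the
Gaussian noise of Theorem~\ref{celik} has $\E\big[|\eta_n|^2\big]=\sigma^2$,
that theorem follows with $1$ in place of $\ell(\sigma)$ and with no
restriction on $\sigma$. Note also that in Theorem~\ref{main} the errors need
not be independent, centered or identically distributed.

\section{Bounds on the Paths}\label{paths}

Throughout this section the realization of the noise is fixed and $t$ lies
in a single interval $I_n=[t_n,t_{n+1}]$. Set
\[
  w=U-u,\qquad w_n=w(t_n)\wwords{and}g_n=J_hw_n+\eta_n^o.
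\]
Subtracting \eqref{nudging} from \eqref{nse} gives
\begin{equation}\label{error}
  \frac{dw}{dt}+\nu Aw+B(w,U)+B(U,w)-B(w,w)=-\mu g_n.
\end{equation}
By the regularity in Theorem~\ref{standard}, the functions $|w-w_n|^2$ and
$\|w\|^2$ are absolutely continuous, and the energy estimates below hold for
almost every $t$. We begin with the delay.

\begin{lemma}\label{delay}
If $\|w_n\|\le R$ and $\|w(t)\|\le Q$ for all $t\in I_n$, then
\[
  |w(t)-w_n|^2\le4\delta\Lambda Q^2+4\mu^2\delta^2|g_n|^2
  \wwords{for}t\in I_n.
\]
\end{lemma}

\begin{proof}
Let $z=w-w_n$ and $Z=\max_{I_n}|z|$. Then $\|z\|\le2Q$, while
\eqref{orth} and \eqref{trilinear} give
\[
  \big|\big(B(w,w),z\big)\big|=\big|\big(B(w,w),w_n\big)\big|\le cRQ^2.
\]
Take the inner product of \eqref{error} with $z$. Using \eqref{trilinear}
and $\|U\|\le\rho_V\le R$, we find
\[
  \frac12\frac{d|z|^2}{dt}
  \le(2\nu+4c\rho_V+cR)Q^2+\mu|g_n||z|
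  \le\Lambda Q^2+\mu|g_n|Z.
\]
Since $z(t_n)=0$, integration yields
\[
  Z^2\le2\delta\Lambda Q^2+2\mu\delta|g_n|Z
  \le2\delta\Lambda Q^2+2\mu^2\delta^2|g_n|^2+\tfrac12Z^2,
\]
and the lemma follows.
\end{proof}

Because $\Lambda$ does not depend on $Q$, the lemma may be applied before
anything is known about the size of $w$ inside the interval. This is what
makes a continuity argument unnecessary in the next proof.

\begin{proposition}\label{onestep}
Assume \eqref{conditions} and let $\gamma(\tau)=(1-e^{-\mu\tau})/4$.
If $\|w_n\|\le R$, then
\begin{equation}\label{convex}
  \|w(t_n+\tau)\|^2
  \le\big(1-\gamma(\tau)\big)\|w_n\|^2+\gamma(\tau)\,C_0|\eta_n^o|^2
  \wwords{for}0\le\tau\le\delta.
\end{equation}
\end{proposition}

\begin{proof}
Define the finite quantities
\[
  D=\kappa^{-1}\max_{t\in I_n}|w(t)-g_n|
  \wwords{and}Q=\max\big\{\|w_n\|,D\big\}.
\]
Write $-g_n=-w+(w-g_n)$ in \eqref{error} and take the inner product with
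$Aw$. By \eqref{orth}, \eqref{linearized} and Young's inequality,
\[
  \frac12\frac{d\|w\|^2}{dt}+\mu\|w\|^2
  \le\big(L\|w\|+\mu\kappa D\big)|Aw|-\nu|Aw|^2
  \le\frac{L^2\|w\|^2+\mu^2\kappa^2D^2}{2\nu}.
\]
As $L^2\le\mu\nu=\mu^2\kappa^2$, it follows that
$d\|w\|^2/dt+\mu\|w\|^2\le\mu D^2$. Hence
\begin{equation}\label{gronwall}
  \|w(t_n+\tau)\|^2\le e^{-\mu\tau}\|w_n\|^2+(1-e^{-\mu\tau})D^2.
\end{equation}

It remains to bound $D$. From \eqref{gronwall} we have $\|w\|\le Q$ on
$I_n$, and also
\[
  |g_n|\le|w_n|+|w_n-g_n|\le(1+\kappa)Q.
\]
Lemma~\ref{delay} and the condition on $\delta$ therefore give
$|w(t)-w_n|\le\kappa Q/4$ on $I_n$, while \eqref{typeone} and the condition on
$h$ give $|w_n-J_hw_n|\le\kappa Q/2$. Since
\[
  w-g_n=(w-w_n)+(w_n-J_hw_n)-\eta_n^o,
\]
we obtain $D\le\frac34Q+\frac14\big(4|\eta_n^o|/\kappa\big)$. By convexity of
the square and $C_0=64/\kappa^2$,
\[
  D^2\le\tfrac34Q^2+\tfrac1{16}C_0|\eta_n^o|^2.
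\]
If $Q=D$ this says $D^2\le\frac14C_0|\eta_n^o|^2$, and otherwise
$Q=\|w_n\|$. In both cases
\[
  D^2\le\tfrac34\|w_n\|^2+\tfrac14C_0|\eta_n^o|^2.
\]
Substituting this into \eqref{gronwall} gives \eqref{convex}.
\end{proof}

\section{Bounds on the Expectation}\label{expectation}

Two properties of the modified noise connect Proposition~\ref{onestep} with
the theorem. The first, which is Lemma~4.1 of \cite{Celik2023}, keeps
$\|w_n\|$ below $R$. The second takes the place of all tail estimates.

\begin{lemma}\label{outlier}
For every $n$ we have $|\eta_n^o|\le3M$ and $|\eta_n^o|\le|\eta_n|$.
\end{lemma}

\begin{proof}
If the observation is kept, then $\eta_n^o=\eta_n$, and \eqref{signal}
gives $|\eta_n|\le2M+M$. If it is discarded, then $\eta_n^o=-J_hU(t_n)$, and
\eqref{signal} gives
\[
  |\eta_n^o|\le M<|\widetilde J_hU(t_n)|-|J_hU(t_n)|\le|\eta_n|.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
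We have $\|w_0\|=\|U(t_0)\|\le\rho_V\le R$, and
$C_0|\eta_n^o|^2\le9M^2C_0\le R^2$ by Lemma~\ref{outlier}. The right side of
\eqref{convex} is a convex combination, so $\|w_n\|\le R$ implies
$\|w\|\le R$ on $I_n$. By induction, \eqref{convex} holds for every $n$ and
every realization of the noise.

Lemma~\ref{outlier} also shows that $\E\big[|\eta_n^o|^2\big]\le\sigma^2$.
Put $y(t)=\E\big[\|w(t)\|^2\big]-C_0\sigma^2$ and take expectations in
\eqref{convex} to get
\[
  y(t_n+\tau)\le\big(1-\gamma(\tau)\big)\,y(t_n)
  \wwords{for}0\le\tau\le\delta.
\]
Since $1-\gamma(\delta)=\theta$ and $y(t_0)\le\rho_V^2$, we conclude that
$y(t_n)\le\theta^n\rho_V^2$. As $0<1-\gamma(\tau)\le1$, the same bound holds on
all of $I_n$, which is \eqref{mainbound}.
\end{proof}

\section{Comparison with Earlier Results}\label{compare}

We first check that the simplification costs nothing in $\mu$ and $h$, and at
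most an absolute factor in $\delta$. The proof of Proposition~3.2 in
\cite{Celik2023} assumes $\mu\nu\ge4L^2$ and $4\mu c_1h^2<\nu$, which imply
the first two conditions in \eqref{conditions}. Its requirements on $\delta$
imply
\[
  4\mu\delta\le\min\{1,\kappa\}\wwords{and}4\delta(\nu+CS)\le\kappa^2,
\]
where $C$ is an absolute constant and the quantity $S$ defined there satisfies
$S\ge\max\{\rho_V,6M/\kappa\}\ge R/4$. Any such $\delta$, once divided by an
absolute constant, meets the third condition in \eqref{conditions}.

Next we turn to the simulations in Section~5 of \cite{Celik2023}, where the
expected square error was found to be proportional to $\sigma^2$.
Theorem~\ref{main} gives an upper bound of this form. Under its hypotheses a
matching lower bound can be read off from \eqref{error}.

\begin{proposition}\label{lower}
Assume \eqref{conditions}, and let each $\eta_n$ be distributed as
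$\sigma\zeta$, where $\zeta$ is a fixed $H$-valued random variable with
$\E\big[|\zeta|^2\big]=1$. Then there is $C_1>0$ independent of $\sigma$ such
that for all small $\sigma$
\[
  \limsup_{t\to\infty}\E\big[\|U-u\|^2\big]\ge C_1\sigma^2.
\]
\end{proposition}

\begin{proof}
Since $H$ has an orthonormal basis contained in $V$, there is $\phi\in V$
with $a=\E\big[(\zeta,\phi)^2\big]>0$. Pairing \eqref{error} with $\phi$ and
integrating over $I_n$ gives
\begin{align*}
  \mu\delta(\eta_n^o,\phi)
  ={}&(w_n-w_{n+1}-\mu\delta J_hw_n,\phi)\\
  &-\int_{I_n}\big(\nu Aw+B(w,U)+B(U,w)-B(w,w),\phi\big)\,dt.
\end{align*}
We showed in Section~\ref{expectation} that $\|w\|\le R$, so the integrand is
at most $(\nu+3cR)\|w\|\|\phi\|$ in absolute value. Moreover,
$|J_hw_n|\le(1+\kappa)\|w_n\|$. After squaring and taking expectations, the
Cauchy--Schwarz inequality yields a constant $K$ independent of $n$ and
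$\sigma$ such that
\[
  \E\big[(\eta_n^o,\phi)^2\big]\le K\sup_{t\ge t_n}\E\big[\|w(t)\|^2\big].
\]
On the other hand, by \eqref{signal} an observation with $|\eta_n|\le M$ is
kept. Monotone convergence then shows that for all small $\sigma$
\[
  \E\big[(\eta_n^o,\phi)^2\big]
  \ge\sigma^2\,\E\big[(\zeta,\phi)^2\mathbf{1}_{\{\sigma|\zeta|\le M\}}\big]
  \ge a\sigma^2/2.
\]
Letting $n\to\infty$ proves the claim with $C_1=a/(2K)$.
\end{proof}

Thus, for small noise of a fixed shape, the long-time mean-square error of the
modified nudging method has exact order $\sigma^2$. We close by noting that
the removal of outliers was needed for a single purpose, namely to keep
$\|w_n\|\le R$. Our argument does not decide whether the same bound holds for
Gaussian noise when every observation is kept.

\end{document}
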